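\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\bOmega}{\overline\Omega}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathscr{P}}
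\newcommand{\Haus}{\mathscr{H}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\vphi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\jump}[1]{[\![#1]\!]}

\title[A short proof of evolutionary $\Gamma$-convergence]
{A short proof of evolutionary $\Gamma$-convergence for finite-volume
Fokker--Planck equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Forkert, Maas and Portinale showed that the entropic gradient flow structures
of finite-volume Fokker--Planck equations on a bounded convex domain in $\R^d$
converge to the Wasserstein gradient flow structure. We give a short,
self-contained proof of their theorem. It rests on one estimate, which comes
from the divergence theorem on each cell: the discrete mobility is isotropic up
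to an error controlled by the mesh size and the Fisher information. We use no
integral representation theorem, no regularity theory for the discrete flow, and
no strong compactness of the densities. The regularity assumption on the meshes
in the original theorem turns out to be unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the discrete-to-continuum limit of the gradient
flow structures attached to finite-volume schemes for the Fokker--Planck
equation
\begin{equation}\label{eq:FP}
 \partial_t\mu=\Delta\mu+\nabla\cdot(\mu\nabla V)
 \quad\text{on }(0,T)\times\Omega,\qquad \mu|_{t=0}=\mu_0 .
\end{equation}
Here $\Omega\subset\R^d$ is open, bounded and convex, $V\in C(\bOmega)$, and
there is no flux through $\partial\Omega$. Equation \eqref{eq:FP} is the
Wasserstein gradient flow of a relative entropy \cite{JKO98}. Its two-point
finite-volume discretisation \cite{EGH00} is a gradient flow too, for a
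discrete transport geometry introduced in \cite{CHLZ12,Maa11,Mie11}. Both flows
satisfy an \emph{energy-dissipation inequality} (EDI) made of three terms:
entropy, Fisher information and speed. \emph{Evolutionary
$\Gamma$-convergence}, in the spirit of Sandier and Serfaty \cite{SS04}, means
that one can pass to the limit in each of these terms.

Disser and Liero \cite{DL15} obtained such a result for $d=1$. Forkert, Maas and
Portinale \cite[Theorem~3.7]{FMP22} proved it in every dimension, for regular
admissible meshes. Their proof first establishes Mosco convergence of weighted
Dirichlet energies, by the localisation method of \cite{AC04} and the integral
representation theorem of \cite{BFLM02}. It then verifies the hypotheses of
this result along the discrete flow, by means of H\"older and
ultracontractivity estimates.

We prove the same theorem by a direct computation. The difficulty is that a
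two-point scheme sees only the normal component of a vector field on each face,
and these components need not add up isotropically around a given cell. Let $r$
be a discrete density, $x_K$ the reference point of the cell $K$, and $\xi$ a
smooth vector field. We apply the divergence theorem on each cell to
\[
 x\longmapsto r(K)\,\big(\xi(x)\cdot(x-x_K)\big)\,\xi(x).
\]
The volume terms give $\int r|\xi|^2\dd x$, and the face terms give the discrete
counterpart of this integral. The error is at most a constant times the mesh
size times the $BV$ norm of $r$. The same computation, with $\xi$ constant,
bounds this norm by the Fisher information, which the EDI controls. Once this
is known, the discrete fluxes converge weakly, and their limit yields the bound
for the Fisher information, the bound for the speed, and equation
\eqref{eq:FP} together.

The divergence theorem has long been used in a similar way in finite-volume
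analysis; Section~\ref{sec:related} gives the sources. Our contribution is to
keep the density inside the vector field. As a result, weak convergence of the
densities is all that is needed, and the shape of the cells plays no role.

\vspace{3mm}
\noindent\textbf{Organisation of the paper}.
Section~\ref{sec:setting} fixes the continuous and the discrete setting.
Section~\ref{sec:results} states the convergence theorem
(Theorem~\ref{thm:main}) and the estimate behind it
(Proposition~\ref{prop:iso}), and compares them with earlier work. The theorem
is deduced from the estimate in Section~\ref{sec:proof}, and the estimate is
proved in Section~\ref{sec:iso}.

\section{Gradient flow structures and their finite-volume discretisation}
\label{sec:setting}

The setting is that of \cite{FMP22}. We recall it and rewrite the discrete
functionals as integrals over faces.

\subsection{The continuous gradient flow}

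Let $\fm=\sigma\dd x$ be the probability measure on $\bOmega$ whose density
$\sigma$ is proportional to $e^{-V}$. Thus $\sigma$ is continuous and strictly
positive on $\bOmega$. The \emph{entropy} and the \emph{Fisher information} of
$\mu=\rho\fm\in\cP(\bOmega)$ are
\[
 \bH(\mu):=\int_\Omega\rho\log\rho\dd\fm,\qquad
 \bI(\mu):=4\int_\Omega|\nabla\sqrt\rho|^2\dd\fm .
\]
Both are $+\infty$ if $\mu$ has no density, and $\bI(\mu)=+\infty$ if
$\sqrt\rho\notin H^1(\Omega)$. For $\vphi\in C_c^\infty(\R^d)$ and
$\eta\in\cD'(\R^d)$ put
\[
 \bA(\mu,\vphi):=\frac12\int_{\bOmega}|\nabla\vphi|^2\dd\mu,\qquad
 \bA^*(\mu,\eta):=\sup_{\vphi\in C_c^\infty(\R^d)}
   \big\{\ip{\vphi,\eta}-\bA(\mu,\vphi)\big\}.
\]
As in \cite{FMP22}, the symbol $\bA(\mu,-D\bH(\mu))$ stands for
$\frac12\bI(\mu)$. The continuous EDI reads
\begin{equation}\label{eq:EDI}
 \bH(\mu_T)+\int_0^T\bA^*(\mu_t,\dot\mu_t)
   +\bA\big(\mu_t,-D\bH(\mu_t)\big)\dd t\le\bH(\mu_0).
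\end{equation}

Since $\Delta\mu+\nabla\cdot(\mu\nabla V)=\nabla\cdot(\sigma\nabla\rho)$, we say
that a weakly continuous curve $\mu_t=\rho_t\fm$ starting at $\mu_0$
\emph{solves} \eqref{eq:FP} if $\rho\in L^1(0,T;W^{1,1}(\Omega))$ and
\begin{equation}\label{eq:weak}
 \ddt\int_\Omega\vphi\dd\mu_t=-\int_\Omega\nabla\vphi\cdot\nabla\rho_t\dd\fm
 \quad\text{in }\cD'(0,T),\quad\text{for all }\vphi\in C_c^\infty(\R^d).
\end{equation}
The test functions need not vanish on $\partial\Omega$, which encodes the
no-flux condition.

We use the following textbook facts; see \cite[Section~7.1 and
Lemma~9.4.3]{AGS08}. The Wasserstein distance $\bW_2$ metrises weak
convergence on the compact space $\cP(\bOmega)$. One has
$\bW_2^2\le\diam(\Omega)\,\bW_1$, and $\bW_1(\mu,\mu')$ is the supremum of
$\int\vphi\dd(\mu-\mu')$ over $1$-Lipschitz functions $\vphi$. Finally, $\bH$ is
weakly lower semicontinuous.

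\subsection{The discrete gradient flow}

A \emph{mesh} $\cT$ is a finite partition of $\bOmega$ into cells $K$, each of
which has nonempty convex interior and lies in the closure of that interior.
Its \emph{size} is $h:=\max_K\diam K$. Distinct cells are \emph{neighbours},
written $K\sim L$, if the face $\Gamma_{KL}:=\overline K\cap\overline L$ has
positive $\Haus^{d-1}$-measure. The mesh is \emph{admissible} if it comes with
points $x_K\in\overline K$ such that $x_L-x_K$ is nonzero and orthogonal to
$\Gamma_{KL}$ whenever $K\sim L$.

For $K\sim L$ fix a number $S_{KL}=S_{LK}$ between $\sigma(x_K)$ and
$\sigma(x_L)$, and set
\[
 \pi(K):=\fm(K),\qquad
 w_{KL}:=S_{KL}\frac{\Haus^{d-1}(\Gamma_{KL})}{|x_K-x_L|}.
\]
For $m\in\cP(\cT)$ we always write $r:=m/\pi$. The discrete Fokker--Planck
equation is
\begin{equation}\label{eq:dFP}
 \dot m_t(K)=\sum_{L\sim K}w_{KL}\big(r_t(L)-r_t(K)\big).
\end{equation}
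The graph of neighbours is connected, so $m_t$ is strictly positive for $t>0$.
With $\ip{f,e}:=\sum_Kf(K)e(K)$ and the logarithmic mean
$\theta_{\log}(a,b):=\frac{a-b}{\log a-\log b}$, $\theta_{\log}(a,a):=a$, the
discrete functionals are
\begin{align*}
 \cH(m)&:=\sum_Km(K)\log r(K),\\
 \cA(m,f)&:=\frac14\sum_K\sum_{L\sim K}w_{KL}\,
    \theta_{\log}\big(r(K),r(L)\big)\big(f(L)-f(K)\big)^2,\\
 \cA^*(m,e)&:=\sup_{f\in\R^\cT}\big\{\ip{f,e}-\cA(m,f)\big\},\\
 \cI(m)&:=2\cA\big(m,-D\cH(m)\big)=2\cA(m,\log r).
\end{align*}
We embed $m$ in $\cP(\bOmega)$ as $\sQ m:=\sum_K m(K)\,\mathcal U_K$, where
$\mathcal U_K$ is the uniform probability measure on $K$. A continuous function
$\vphi$ is discretised by $(P\vphi)(K):=\vphi(x_K)$. Functions on $\cT$ are
identified with piecewise constant functions on $\Omega$.

\subsection*{Integrals over faces}

Order each pair of neighbours once and for all, and let $\Sigma$ be the union of
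the faces. On the face $\Gamma_{KL}$ of the ordered pair $(K,L)$, let $n$ be the
unit normal pointing from $K$ to $L$, and set
\[
 \ell:=|x_L-x_K|,\quad S:=S_{KL},\quad \jump f:=f(L)-f(K),\quad
 \hat r:=\theta_{\log}\big(r(K),r(L)\big).
\]
The hyperplane containing $\Gamma_{KL}$ separates $K$ from $L$. Admissibility
therefore gives
\begin{equation}\label{eq:orth}
 x_L-x_K=\ell\,n .
\end{equation}
Integrals over $\Sigma$ and $\partial\Omega$ are taken with respect to
$\Haus^{d-1}$. Since $\hat r\jump{\log r}=\jump r$, for strictly positive $m$
we have
\begin{equation}\label{eq:faces}
 \cA(m,f)=\frac12\int_\Sigma S\hat r\,\frac{\jump f^2}{\ell},\qquad
 \cI(m)=\int_\Sigma S\,\frac{\jump r^2}{\hat r\ell}.
\end{equation}
Summation by parts turns \eqref{eq:dFP} into
\begin{equation}\label{eq:dweak}
 \ip{f,\dot m_t}=-\int_\Sigma S\jump{r_t}\frac{\jump f}{\ell}
 =-\int_\Sigma S\hat r_t\,\frac{\jump{\log r_t}\jump f}{\ell}
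 \qquad(f\in\R^\cT,\ t>0).
\end{equation}
Taking $f=\log r_t$ gives $\ddt\cH(m_t)=-\cI(m_t)$. Completing the square shows
that the supremum defining $\cA^*(m_t,\dot m_t)$ is attained at $f=-\log r_t$.
Hence solutions satisfy
\begin{equation}\label{eq:dEDI}
 \cA^*(m_t,\dot m_t)=\tfrac12\cI(m_t),\qquad
 \cH(m_t)+\int_0^t\cI(m_s)\dd s=\cH(m_0).
\end{equation}
In particular the discrete analogue of \eqref{eq:EDI} holds, with equality.

Finally, let $X$ be a vector field that coincides on each cell $K$ with a field
$X_K\in C^1(\R^d;\R^d)$, and write $\jump X:=X_L-X_K$ on $\Gamma_{KL}$. Up to
$\Haus^{d-1}$-null sets, $\partial K$ is the disjoint union of
$\partial K\cap\partial\Omega$ and the faces of $K$. The divergence theorem on
the convex cells thus gives
\begin{equation}\label{eq:div}
 \sum_K\int_K\nabla\cdot X_K\dd x
 =\int_{\partial\Omega}X\cdot\nu-\int_\Sigma\jump X\cdot n,
\end{equation}
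where $\nu$ is the outer normal of $\Omega$, and $X$ is evaluated on
$\partial\Omega$ from the adjacent cell.

\section{Statement of the results}\label{sec:results}

Given a sequence of meshes $\cT_N$, we write $h_N$, $\cH_N$, $\cA_N$, $\sQ_N$
and so on for the associated objects.

\subsection{Evolutionary \texorpdfstring{$\Gamma$}{Gamma}-convergence}

\begin{theorem}[Evolutionary $\Gamma$-convergence]\label{thm:main}
Let $T>0$, and let $(\cT_N)_N$ be admissible meshes with $h_N\to0$. Suppose that
$\mu_0\in\cP(\bOmega)$ and $m_0^N\in\cP(\cT_N)$ satisfy
\[
 \sQ_Nm_0^N\weakto\mu_0\qquad\text{and}\qquad
 \cH_N(m_0^N)\to\bH(\mu_0)<\infty .
\]
Let $m^N$ solve \eqref{eq:dFP} on $\cT_N$ with initial datum $m^N_0$, and put
$\mu_t^N:=\sQ_Nm_t^N$.
\begin{enumerate}[(i)]
\item The sequence $(\mu^N)_N$ is relatively compact in
$C\big([0,T];(\cP(\bOmega),\bW_2)\big)$. So there are a subsequence and a curve
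$(\mu_t)_t$ with $\sup_{t\in[0,T]}\bW_2(\mu_t^N,\mu_t)\to0$.
\item Along any such subsequence,
\begin{subequations}\label{eq:liminf}
\begin{align}
 \liminf_{N\to\infty}\cH_N(m_t^N)&\ge\bH(\mu_t)
   \qquad\text{for all }t\in[0,T],\label{eq:entropy}\\
 \liminf_{N\to\infty}\int_0^T\cA_N\big(m_t^N,-D\cH_N(m_t^N)\big)\dd t
   &\ge\int_0^T\bA\big(\mu_t,-D\bH(\mu_t)\big)\dd t,\label{eq:fisher}\\
 \liminf_{N\to\infty}\int_0^T\cA_N^*(m_t^N,\dot m_t^N)\dd t
   &\ge\int_0^T\bA^*(\mu_t,\dot\mu_t)\dd t.\label{eq:speed}
\end{align}
\end{subequations}
\item The limit curve satisfies the EDI \eqref{eq:EDI} and solves the
Fokker--Planck equation \eqref{eq:FP}.
\end{enumerate}
\end{theorem}

\begin{remark}
This is \cite[Theorem~3.7]{FMP22} with one hypothesis removed. There the meshes
are also required to be $\zeta$-regular: for a fixed $\zeta>0$, each cell $K$
contains the ball $B(x_K,\zeta h_N)$ and each face has measure at least
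$\zeta h_N^{d-1}$.
\end{remark}

\begin{remark}
Parts (i) and (ii) remain true for curves that do not solve \eqref{eq:dFP},
provided their entropy and dissipation are bounded; see
Remark~\ref{rem:curves}.
\end{remark}

\subsection{Isotropy of the discrete mobility}

All the geometry needed for Theorem~\ref{thm:main} is contained in the next
statement, which concerns one mesh and one measure.

\begin{proposition}[Isotropy estimate]\label{prop:iso}
There are $h_0\in(0,1]$ and $C<\infty$, depending only on $\Omega$ and
$\sigma$, with the following property. If $\cT$ is an admissible mesh of size
$h\le h_0$ and $m\in\cP(\cT)$ is strictly positive, then
\begin{equation}\label{eq:TV}
 \int_\Sigma\big|\jump r\big|\le C\big(1+\cI(m)\big),
\end{equation}
and for every $\xi\in C^1(\R^d;\R^d)$,
\begin{equation}\label{eq:iso}
 \bigg|\int_\Sigma\hat r\ell\,(\xi\cdot n)^2-\int_\Omega r|\xi|^2\dd x\bigg|
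 \le Ch\,\|\xi\|_{C^1(\bOmega)}^2\big(1+\cI(m)\big).
\end{equation}
\end{proposition}

\begin{remark}
The discrete transport distances can fail to converge to $\bW_2$ on anisotropic
meshes, because densities that oscillate from cell to cell lower the transport
cost \cite{GKM20}. By \eqref{eq:iso}, a bound on the Fisher information is
enough to exclude this effect.
\end{remark}

\subsection{Related work}\label{sec:related}

\subsubsection*{Limits of gradient flow structures}
The closest work is \cite{FMP22}, whose numbering we quote from the arXiv
version. Its Mosco convergence theorem is of interest in its own right; we
neither use nor reprove it. Hraivoronska and Tse \cite{HT23} use related
$\Gamma$-convergence techniques for the `cosh' gradient structure on
non-degenerate meshes that need not be orthogonal. Hraivoronska, Schlichting and
Tse \cite{HST24} adapt that strategy to the Scharfetter--Gummel scheme. Canc\`es,
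Monsaingeon and Natale \cite{CMN24} prove lower bounds for the dissipation of a
fully discrete scheme by a different method. They assume asymptotic isotropy
of the meshes and use a discrete Aubin--Lions lemma.

\subsubsection*{The geometric identity}
For constant $r$ and $\xi$, the computation in Section~\ref{sec:iso} reduces to
the identity $\int_{\partial K}(x-x_K)\otimes\nu_K=|K|\,\mathrm{Id}$, which
Eymard, Gallou\"et and Herbin \cite{EGH06} use to construct a consistent
discrete gradient. That admissible meshes are isotropic on average is proved by
Gladbach, Kopfer and Maas \cite[Lemma~5.4]{GKM20}, and this fact is used in
\cite{FMP22} to identify the limit energy. A weak-$*$ version is obtained in
\cite{HST24} by differentiating piecewise constant approximations of the
coordinate functions. Estimate \eqref{eq:iso} is a version of these results
weighted by the density. On non-degenerate meshes, the total variation is
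bounded in terms of the Fisher information in \cite{HT23}.

\subsubsection*{Weak convergence of discrete gradients}
The convergence of the scheme \eqref{eq:dFP} itself is classical \cite{EGH00}.
Our passage to the limit in the equation follows the finite-volume practice of
pairing a weakly convergent discrete gradient with a smooth test function
\cite{CLP03,EG03}; see \cite{CGT20} for its use with Wasserstein gradient flows.
Obtaining a velocity field from the Riesz representation theorem is also
standard; compare the proof of \cite[Theorem~8.3.1]{AGS08}.

\subsection*{Notation}
We write $a\lesssim b$ if $a\le Cb$ for a constant $C$ that depends only on
$\Omega$ and $\sigma$. In Section~\ref{sec:proof} it may also depend on $T$ and
on the bound \eqref{eq:bound}. Inside integrals over $\Sigma_N$ we omit the
indices $N$ and $t$.

\section{Proof of the main result}\label{sec:proof}

Discarding finitely many meshes, we assume $h_N\le h_0$. The curves $m^N$ are
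continuous on $[0,T]$, and $C^1$ and strictly positive on $(0,T]$. By
\eqref{eq:dEDI} and $\cH_N\ge0$,
\begin{equation}\label{eq:bound}
 \sup_N\bigg\{\sup_{t\in[0,T]}\cH_N(m_t^N)
 +\int_0^T\cA_N^*(m_t^N,\dot m_t^N)+\cI_N(m_t^N)\dd t\bigg\}<\infty .
\end{equation}
The three lemmas below use nothing else about the curves.

We integrate Proposition~\ref{prop:iso} in time. In \eqref{eq:iso} we let $\xi$
run through an orthonormal basis of $\R^d$ and sum, noting that
$\int_\Omega r\dd x\le1/\min\sigma$. For $0\le s\le t\le T$ this gives
\begin{equation}\label{eq:apriori}
 \int_0^T\!\!\int_{\Sigma_N}\big|\jump r\big|\lesssim1,\qquad
 \int_s^t\!\!\int_{\Sigma_N}\hat r\ell\lesssim t-s+h_N .
\end{equation}

\subsection{Compactness}

\begin{lemma}[Compactness and entropy]\label{lem:compact}
Assertion (i) of Theorem~\ref{thm:main} holds. Along a convergent subsequence,
$r_t^N\fm\weakto\mu_t$ for every $t$, and \eqref{eq:entropy} holds.
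\end{lemma}

\begin{proof}
Since $\cA_N$ is quadratic in its second argument, the definition of $\cA_N^*$
implies $\ip{f,e}^2\le4\cA_N^*(m,e)\cA_N(m,f)$. If $\vphi$ is $1$-Lipschitz, then
$|\jump{P_N\vphi}|\le\ell$, so
$\cA_N(m_t^N,P_N\vphi)\lesssim\int_{\Sigma_N}\hat r\ell$ by \eqref{eq:faces}.
The Cauchy--Schwarz inequality, \eqref{eq:bound} and \eqref{eq:apriori} now give
\[
 \big|\ip{P_N\vphi,m_t^N-m_s^N}\big|\lesssim(|t-s|+h_N)^{1/2}.
\]
Moreover, $\ip{P_N\vphi,m_t^N}$ differs from $\int\vphi\dd\mu_t^N$ by at most
$h_N$. Hence
\[
 \bW_2(\mu_t^N,\mu_s^N)^2\lesssim\bW_1(\mu_t^N,\mu_s^N)
 \lesssim(|t-s|+h_N)^{1/2}.
\]
As each $\mu^N$ is uniformly continuous and $h_N\to0$, the sequence is
equicontinuous. The Arzel\`a--Ascoli theorem yields (i).

The measures $r_t^N\fm$ and $\mu_t^N$ give the same mass to each cell, so they
have the same weak limit. Since $\cH_N(m_t^N)=\bH(r_t^N\fm)$, the bound
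\eqref{eq:entropy} is the lower semicontinuity of $\bH$.
\end{proof}

From now on we fix a convergent subsequence. By \eqref{eq:entropy} and
\eqref{eq:bound}, $\bH(\mu_t)<\infty$, so $\mu_t=\rho_t\fm$ for every $t$. We
denote by $\mu$ the measure $\mathrm{d}t\,\mu_t(\mathrm{d}x)$ on
$[0,T]\times\bOmega$. By dominated convergence,
\begin{equation}\label{eq:rconv}
 \int_0^T\!\!\int_\Omega\psi\,r^N\dd x\dd t\to
 \int_0^T\!\!\int_\Omega\psi\,\rho\dd x\dd t
 \qquad\text{for all }\psi\in C([0,T]\times\bOmega).
\end{equation}

\subsection{Asymptotic lower bound for the Fisher information}

For $\xi$ in the space $\cC:=C([0,T]\times\bOmega;\R^d)$ define the discrete
seminorm and the discrete flux
\[
 \|\xi\|_N^2:=\int_0^T\!\!\int_{\Sigma_N}S\hat r\ell\,(\xi\cdot n)^2,\qquad
 J_N(\xi):=-\int_0^T\!\!\int_{\Sigma_N}S\jump r\,\xi\cdot n .
\]
Each point of $\Gamma_{KL}$ is within distance $h_N$ of $x_K$ and $x_L$. Since
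$\sigma$ is uniformly continuous and bounded away from zero,
\begin{equation}\label{eq:S}
 \sup_{\Sigma_N}|S/\sigma-1|\to0 .
\end{equation}

\begin{lemma}[Convergence of the seminorms]\label{lem:norm}
For every $\xi\in\cC$ we have $\|\xi\|_N\to\|\xi\|_{L^2(\mu)}$.
\end{lemma}

\begin{proof}
By \eqref{eq:apriori}, $\|\xi\|_N\lesssim\|\xi\|_\infty$. It is therefore enough
to treat a dense subset of $\cC$, and we take $\xi=\eta/\sqrt\sigma$ with $\eta$
smooth. By \eqref{eq:S}, and then by \eqref{eq:iso} and \eqref{eq:bound},
\[
 \|\xi\|_N^2=\int_0^T\!\!\int_{\Sigma_N}\hat r\ell\,(\eta\cdot n)^2+o(1)
 =\int_0^T\!\!\int_\Omega r^N|\eta|^2\dd x\dd t+o(1).
\]
By \eqref{eq:rconv} the limit is
$\int_0^T\!\int_\Omega\rho|\eta|^2\dd x\dd t=\int|\xi|^2\dd\mu$.
\end{proof}

\begin{lemma}[The limit flux]\label{lem:flux}
Let $D:=\liminf_N\int_0^T\cI_N(m_t^N)\dd t$. There is $v\in L^2(\mu;\R^d)$ such
that, along a further subsequence, $J_N(\xi)\to\int\xi\cdot v\dd\mu$ for all
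$\xi\in\cC$. Moreover, $\rho\in L^1(0,T;W^{1,1}(\Omega))$,
$\nabla\rho=-\rho v$, and
\begin{equation}\label{eq:v}
 \int_0^T\bI(\mu_t)\dd t=\int|v|^2\dd\mu\le D .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:apriori}, the $J_N$ are bounded in the dual of $\cC$. Choose a
subsequence along which the lower limit $D$ is a limit and $J_N$ converges
weakly-$*$ to some $J$. The Cauchy--Schwarz inequality and \eqref{eq:faces} give
\[
 |J_N(\xi)|^2\le\|\xi\|_N^2\int_0^T\cI_N(m_t^N)\dd t .
\]
Thus $|J(\xi)|^2\le D\|\xi\|_{L^2(\mu)}^2$ by Lemma~\ref{lem:norm}. The Riesz
representation theorem provides $v$ with $J(\xi)=\int\xi\cdot v\dd\mu$ and
$\int|v|^2\dd\mu\le D$.

To identify $v$, let $\eta\in C_c^\infty((0,T)\times\Omega;\R^d)$ and apply
\eqref{eq:div} to $X=r_t^N\eta(t,\cdot)$. In view of \eqref{eq:S} and
\eqref{eq:apriori},
\[
 \int_0^T\!\!\int_\Omega r^N\,\nabla\cdot\eta\dd x\dd t
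 =-\int_0^T\!\!\int_{\Sigma_N}\jump r\,\eta\cdot n=J_N(\eta/\sigma)+o(1).
\]
In the limit we obtain
$\int_0^T\!\int_\Omega\rho\,\nabla\cdot\eta\dd x\dd t
=\int_0^T\!\int_\Omega\rho\,v\cdot\eta\dd x\dd t$. So $\nabla\rho=-\rho v$, and
this function is integrable on $(0,T)\times\Omega$. For a.e.\ $t$, dominated
convergence shows that, as $\eps\downarrow0$,
\[
 \nabla\sqrt{\rho_t+\eps}=-\frac{\rho_tv_t}{2\sqrt{\rho_t+\eps}}
 \to-\frac12\sqrt{\rho_t}\,v_t\qquad\text{in }L^2(\Omega;\R^d).
\]
Hence $\sqrt{\rho_t}\in H^1(\Omega)$ and $\bI(\mu_t)=\int|v_t|^2\dd\mu_t$.
\end{proof}

\subsection{Proof of the evolutionary \texorpdfstring{$\Gamma$}{Gamma}-convergence}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:compact} gives (i) and \eqref{eq:entropy}. Dividing \eqref{eq:v}
by two gives \eqref{eq:fisher}. It remains to prove \eqref{eq:speed} and (iii).

\smallskip
\emph{The equation.}
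Let $\vphi\in C_c^\infty(\R^d)$. By \eqref{eq:orth} and the mean value theorem,
$\jump{P_N\vphi}/\ell=\nabla\vphi(y)\cdot n$ on $\Gamma_{KL}$, for some $y$ on the
segment from $x_K$ to $x_L$. This point is within distance $h_N$ of every point
of $\Gamma_{KL}$, so
\begin{equation}\label{eq:taylor}
 \bigg|\frac{\jump{P_N\vphi}}{\ell}-\nabla\vphi\cdot n\bigg|
 \le h_N\|\nabla^2\vphi\|_\infty\qquad\text{on }\Sigma_N .
\end{equation}
Multiply \eqref{eq:dweak}, with $f=P_N\vphi$, by $\chi\in C_c^\infty(0,T)$ and
integrate in time. Using \eqref{eq:taylor} and \eqref{eq:apriori} we get
\[
 -\int_0^T\chi'(t)\ip{P_N\vphi,m_t^N}\dd t=J_N(\chi\nabla\vphi)+O(h_N).
\]
Passing to the limit along the subsequence of Lemma~\ref{lem:flux} yields
\begin{equation}\label{eq:CE}
 \ddt\int_\Omega\vphi\dd\mu_t=\int_\Omega\nabla\vphi\cdot v_t\dd\mu_t
 \qquad\text{in }\cD'(0,T).
\end{equation}
Since $\rho v=-\nabla\rho$, this is \eqref{eq:weak}. The curve starts at
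$\lim_N\sQ_Nm_0^N=\mu_0$, so it solves \eqref{eq:FP}.

\smallskip
\emph{The speed.}
By \eqref{eq:CE}, the derivative $\dot\mu_t$ exists in $\cD'(\R^d)$ and equals
$-\nabla\cdot(\mu_tv_t)$ at every Lebesgue point of the map
$t\mapsto\sigma\rho_tv_t\in L^1(\Omega;\R^d)$. Therefore, for a.e.\ $t$,
\begin{equation}\label{eq:Astar}
 \bA^*(\mu_t,\dot\mu_t)
 =\sup_\vphi\int_\Omega\Big(\nabla\vphi\cdot v_t-\frac12|\nabla\vphi|^2\Big)\dd\mu_t
 \le\frac12\int_\Omega|v_t|^2\dd\mu_t .
\end{equation}
By \eqref{eq:v}, the right-hand side of \eqref{eq:speed} is at most $D/2$. By
\eqref{eq:dEDI}, the left-hand side equals $D/2$.

\smallskip
\emph{The EDI.}
Add the three inequalities \eqref{eq:liminf}, with $t=T$ in the first. By
\eqref{eq:dEDI}, the three discrete terms sum to $\cH_N(m_0^N)$, which tends to
$\bH(\mu_0)$. This proves \eqref{eq:EDI}.
\end{proof}

\begin{remark}[Curves that are not solutions]\label{rem:curves}
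Let the $m^N$ be any curves with the properties listed at the start of this
section, including \eqref{eq:bound}. Then (i), \eqref{eq:entropy} and
\eqref{eq:fisher} hold by the lemmas above, and \eqref{eq:speed} can be proved
without \eqref{eq:dFP} as follows. Let $a$ be its left-hand side. For
$\vphi\in C_c^\infty((0,T)\times\R^d)$ put
$\Lambda(\vphi):=-\int\partial_t\vphi\dd\mu$. The definition of $\cA_N^*$ and an
integration by parts in time give
\[
 \int_0^T\cA_N^*(m_t^N,\dot m_t^N)\dd t
 \ge-\int_0^T\ip{P_N\partial_t\vphi,m_t^N}+\cA_N(m_t^N,P_N\vphi)\dd t .
\]
By \eqref{eq:taylor}, \eqref{eq:apriori} and Lemma~\ref{lem:norm}, the
right-hand side tends to
$\Lambda(\vphi)-\frac12\|\nabla\vphi\|_{L^2(\mu)}^2$. Rescaling $\vphi$, we find
$\Lambda(\vphi)^2\le2a\|\nabla\vphi\|_{L^2(\mu)}^2$. The Riesz representation
theorem gives a field $u$ with $\int|u|^2\dd\mu\le2a$ and
$\Lambda(\vphi)=\int\nabla\vphi\cdot u\dd\mu$. Thus \eqref{eq:CE} and
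\eqref{eq:Astar} hold with $u$ in place of $v$, and \eqref{eq:speed} follows.
\end{remark}

\section{Proof of the isotropy estimate}\label{sec:iso}

The proof applies \eqref{eq:div} twice and ends with an absorption argument.

\begin{proof}[Proof of Proposition~\ref{prop:iso}]
Let $h\le1$, and consider the finite quantity
\[
 B:=\int_\Omega r\dd x+\int_\Sigma\big|\jump r\big| .
\]

\smallskip
\noindent\textbf{Step 1.} \emph{The boundary values.}
Fix a ball $B(x_0,\delta)\subset\Omega$. By convexity,
$(x-x_0)\cdot\nu\ge\delta$ a.e.\ on $\partial\Omega$. Applying \eqref{eq:div} to
$X_K(x)=r(K)(x-x_0)$ gives
\begin{equation}\label{eq:trace}
 \delta\int_{\partial\Omega}r
 \le d\int_\Omega r\dd x+\int_\Sigma\jump r\,(x-x_0)\cdot n\lesssim B .
\end{equation}

\smallskip
\noindent\textbf{Step 2.} \emph{The main computation.}
By homogeneity we may assume $\|\xi\|_{C^1(\bOmega)}\le1$. We apply
\eqref{eq:div} to
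\[
 X_K(x):=r(K)\,\big(\xi(x)\cdot(x-x_K)\big)\,\xi(x).
\]
Since $|x-x_K|\le h$ on $\overline K$, we have there
\[
 \big|\nabla\cdot X_K-r(K)|\xi|^2\big|\lesssim h\,r(K),\qquad
 |X_K|\le h\,r(K).
\]
On $\Gamma_{KL}$ we have $-\jump X\cdot n=(\xi\cdot n)(\xi\cdot Y)$, where, by
\eqref{eq:orth},
\begin{align*}
 Y&:=r(K)(x-x_K)-r(L)(x-x_L)\\
  &\phantom{:}=\hat r\ell\,n+\big(r(K)-\hat r\big)(x-x_K)
    +\big(\hat r-r(L)\big)(x-x_L).
\end{align*}
The mean $\hat r$ lies between $r(K)$ and $r(L)$, so
$|r(K)-\hat r|+|\hat r-r(L)|=|\jump r|$. Hence
\[
 \big|-\jump X\cdot n-\hat r\ell\,(\xi\cdot n)^2\big|\le h\,\big|\jump r\big|
 \qquad\text{on }\Sigma .
\]
Inserting these bounds in \eqref{eq:div} and using \eqref{eq:trace}, we obtain
\begin{equation}\label{eq:isoB}
 \bigg|\int_\Sigma\hat r\ell\,(\xi\cdot n)^2-\int_\Omega r|\xi|^2\dd x\bigg|
 \lesssim hB .
\end{equation}

\smallskip
\noindent\textbf{Step 3.} \emph{Absorption.}
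Recall that $\int_\Omega r\dd x\lesssim1$. Summing \eqref{eq:isoB} over an
orthonormal basis of constant fields $\xi$ gives
$\int_\Sigma\hat r\ell\lesssim1+hB$. By Young's inequality, \eqref{eq:faces} and
$S\ge\min\sigma$,
\[
 B\le\int_\Omega r\dd x+\frac12\int_\Sigma\hat r\ell
   +\frac12\int_\Sigma\frac{\jump r^2}{\hat r\ell}
 \le C_1\big(1+hB+\cI(m)\big),
\]
where $C_1\ge1$ depends only on $\Omega$ and $\sigma$. For
$h\le h_0:=1/(2C_1)$ it follows that $B\le2C_1(1+\cI(m))$. This proves
\eqref{eq:TV}, and \eqref{eq:iso} follows from \eqref{eq:isoB}.
\end{proof}

\begin{thebibliography}{BFLM02}

\bibitem[AC04]{AC04}
R.~Alicandro and M.~Cicalese.
A general integral representation result for continuum limits of discrete
energies with superlinear growth.
\emph{SIAM J. Math. Anal.} 36 (2004), 1--37.

\bibitem[AGS08]{AGS08}
L.~Ambrosio, N.~Gigli and G.~Savar\'e.
\emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}.
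Second edition, Birkh\"auser, Basel, 2008.

\bibitem[BFLM02]{BFLM02}
G.~Bouchitt\'e, I.~Fonseca, G.~Leoni and L.~Mascarenhas.
A global method for relaxation in $W^{1,p}$ and in $SBV_p$.
\emph{Arch. Ration. Mech. Anal.} 165 (2002), 187--242.

\bibitem[CGT20]{CGT20}
C.~Canc\`es, T.~O.~Gallou\"et and G.~Todeschi.
A variational finite volume scheme for Wasserstein gradient flows.
\emph{Numer. Math.} 146 (2020), 437--480.

\bibitem[CMN24]{CMN24}
C.~Canc\`es, L.~Monsaingeon and A.~Natale.
Discretizing the Fokker--Planck equation with second-order accuracy: a
dissipation driven approach. arXiv:2410.03367, 2024.

\bibitem[CLP03]{CLP03}
C.~Chainais-Hillairet, J.-G.~Liu and Y.-J.~Peng.
Finite volume scheme for multi-dimensional drift-diffusion equations and
convergence analysis.
\emph{M2AN Math. Model. Numer. Anal.} 37 (2003), 319--338.

\bibitem[CHLZ12]{CHLZ12}
S.-N.~Chow, W.~Huang, Y.~Li and H.~Zhou.
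Fokker--Planck equations for a free energy functional or Markov process on a
graph. \emph{Arch. Ration. Mech. Anal.} 203 (2012), 969--1008.

\bibitem[DL15]{DL15}
K.~Disser and M.~Liero.
On gradient structures for Markov chains and the passage to Wasserstein gradient
flows. \emph{Netw. Heterog. Media} 10 (2015), 233--253.

\bibitem[EG03]{EG03}
R.~Eymard and T.~Gallou\"et.
$H$-convergence and numerical schemes for elliptic problems.
\emph{SIAM J. Numer. Anal.} 41 (2003), 539--562.

\bibitem[EGH00]{EGH00}
R.~Eymard, T.~Gallou\"et and R.~Herbin.
Finite volume methods. In \emph{Handbook of Numerical Analysis}, Vol.~VII,
713--1020. North-Holland, Amsterdam, 2000.

\bibitem[EGH06]{EGH06}
R.~Eymard, T.~Gallou\"et and R.~Herbin.
A cell-centred finite-volume approximation for anisotropic diffusion operators
on unstructured meshes in any space dimension.
\emph{IMA J. Numer. Anal.} 26 (2006), 326--353.

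\bibitem[FMP22]{FMP22}
D.~Forkert, J.~Maas and L.~Portinale.
Evolutionary $\Gamma$-convergence of entropic gradient flow structures for
Fokker--Planck equations in multiple dimensions.
\emph{SIAM J. Math. Anal.} 54 (2022), 4297--4333. arXiv:2008.10962.

\bibitem[GKM20]{GKM20}
P.~Gladbach, E.~Kopfer and J.~Maas.
Scaling limits of discrete optimal transport.
\emph{SIAM J. Math. Anal.} 52 (2020), 2759--2802. arXiv:1809.01092.

\bibitem[HST24]{HST24}
A.~Hraivoronska, A.~Schlichting and O.~Tse.
Variational convergence of the Scharfetter--Gummel scheme to the
aggregation-diffusion equation and vanishing diffusion limit.
\emph{Numer. Math.} 156 (2024). arXiv:2306.02226.

\bibitem[HT23]{HT23}
A.~Hraivoronska and O.~Tse.
Diffusive limit of random walks on tessellations via generalized gradient flows.
\emph{SIAM J. Math. Anal.} 55 (2023). arXiv:2202.06024.

\bibitem[JKO98]{JKO98}
R.~Jordan, D.~Kinderlehrer and F.~Otto.
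The variational formulation of the Fokker--Planck equation.
\emph{SIAM J. Math. Anal.} 29 (1998), 1--17.

\bibitem[Maa11]{Maa11}
J.~Maas.
Gradient flows of the entropy for finite Markov chains.
\emph{J. Funct. Anal.} 261 (2011), 2250--2292.

\bibitem[Mie11]{Mie11}
A.~Mielke.
A gradient structure for reaction-diffusion systems and for
energy-drift-diffusion systems.
\emph{Nonlinearity} 24 (2011), 1329--1346.

\bibitem[SS04]{SS04}
E.~Sandier and S.~Serfaty.
Gamma-convergence of gradient flows with applications to Ginzburg--Landau.
\emph{Comm. Pure Appl. Math.} 57 (2004), 1627--1672.

\end{thebibliography}

\end{document}
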